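# Cocommutative Hopf algebras satisfying a polynomial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a cocommutative Hopf algebra or Hopf superalgebra over a perfect field satisfies a polynomial identity if and only if it has a Hopf subalgebra of finite index whose commutator Hopf subalgebra is finite-dimensional and local. This settles the positive characteristic case, which was open even for connected Hopf algebras, and proves a conjecture of Kochetov. We deduce that affine cocommutative PI Hopf algebras are noetherian. We also extend the description of non-matrix identities from restricted enveloping superalgebras to arbitrary cocommutative Hopf superalgebras.

## 1. Introduction

### Previous results

An algebra is *PI* if it satisfies a nonzero polynomial identity. The PI members of the following classes of cocommutative Hopf (super)algebras have been determined.

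- Group algebras: Isaacs and Passman [IP] in characteristic $0$, and Passman [Pa1] in characteristic $p$. In characteristic $p$, $kG$ is PI if and only if $G$ has a subgroup of finite index whose commutator subgroup is a finite $p$-group.
- Enveloping algebras: Latyshev [La] and Bahturin [Ba].
- Restricted enveloping algebras: Passman [Pa2] and Petrogradsky [Pe1].
- Ordinary and restricted enveloping algebras of Lie superalgebras: Bahturin and Petrogradsky, see [BMPZ, Pe2].
- Smash products $U(L)\#kG$ and $u(L)\#kG$ for Lie algebras in characteristic $p$: Bahturin and Petrogradsky [BP].
- All cocommutative Hopf algebras in characteristic $0$, and $U(L)\#kG$ for Lie superalgebras in characteristic $0$: Kochetov [K1, K3].
- Connected cocommutative Hopf algebras (*hyperalgebras*) over a perfect field whose dual algebra is reduced: Kochetov [K2].

In characteristic $p$ a hyperalgebra need not be generated by its primitive elements, so Lie methods do not reach the general case. The survey of Bahturin and Witherspoon [BW, §§3–4] describes the problem for hyperalgebras as "largely open". It also records a conjecture of Kochetov on smash products, and lists smash products of Lie superalgebras with groups in characteristic $p$ as unknown.

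### New results

Let $H$ be a cocommutative Hopf algebra with augmentation ideal $H^+$. Its *commutator map* is
$$c:H\otimes H\to H,\qquad c(a\otimes b)=\sum a_1b_1S(a_2)S(b_2),$$
with the usual signs in the super case. The image of $c$ generates a normal Hopf subalgebra $H'$. A Hopf subalgebra $A$ has *finite index* if $H$ is a finitely generated right $A$-module. Identities of a superalgebra always mean identities of the underlying ungraded algebra.

**Theorem 1.1.** *Let $H$ be a cocommutative Hopf algebra over a perfect field, or a cocommutative Hopf superalgebra over a perfect field of characteristic different from $2$. Then $H$ is PI if and only if it has a Hopf sub(super)algebra $A$ of finite index such that $A'$ is finite-dimensional and $(A')^+$ is nilpotent.*

Being PI is unaffected by field extension, so this decides the question over every field. Section 7 shows that $A$ need not exist over an imperfect field. It also shows that, unlike in the classical theorems, $A$ cannot always be chosen normal.

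The main step concerns the ad-finite part $H_{\rm fin}=\{a:\dim \operatorname{ad}(H)a<\infty\}$ of Bergen and Passman [BeP].

**Theorem 1.2.** *If $H$ is a PI cocommutative Hopf (super)algebra over any field, then $H_{\rm fin}$ has finite index, and the commutator map of $H_{\rm fin}$ has finite rank.*

We obtain three consequences.

**Corollary 1.3 (Kochetov's conjecture [K2], [BW, §3]).** *Let a group $G$ act by Hopf automorphisms on a hyperalgebra $U$ over a perfect field $k$. If $\operatorname{char}k=p>0$, assume that $U^*$ is reduced. Then $U\#kG$ is PI if and only if $U$ is commutative and $G$ has a normal subgroup $G_1$ of finite index that acts trivially on $U$ and whose commutator subgroup is a finite $p$-group (trivial in characteristic $0$).*

**Corollary 1.4.** *Let $G$ act on a restricted Lie superalgebra $L$ over a perfect field of characteristic $p>2$. Then $u(L)\#kG$ is PI if and only if there are a subgroup $G_1$ of finite index and $G_1$-stable restricted subsuperalgebras $N\subseteq M\subseteq L$ such that:*

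1. *$L/M$ and $N$ are finite-dimensional, $[M,M]\subseteq N$, and the even part of $N$ is $p$-nilpotent;*
2. *$G_1$ acts trivially on $M/N$, and $G_1'$ is a finite $p$-group.*

**Corollary 1.5.** *Over any field, a PI cocommutative Hopf (super)algebra that is finitely generated as an algebra is noetherian.*

This answers the cocommutative case of a question of Brown [Br, Question C(iii)]; see also [HTWZ].

An identity is *non-matrix* if $M_2(k)$ does not satisfy it. Riley and Wilson [RW] determined when group algebras and restricted enveloping algebras satisfy such an identity, and Usefi [U] did so for restricted enveloping superalgebras. Here is the general form of these results.

**Theorem 1.6.** *Let $H$ be a cocommutative Hopf (super)algebra over an infinite perfect field of characteristic $p>0$. Then $H$ satisfies a non-matrix identity if and only if $H$ is PI and has a normal Hopf sub(super)algebra $N$ such that $N^+$ is nil of bounded index and $H/HN^+$ is commutative as an ungraded algebra.*

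### Method

We regard $H$ as a formal group. A polynomial identity gives a linear relation among group words, and this forces a product of spaces of functions to vanish (§2). We then work modulo a maximal translation-invariant ideal of the dual algebra, where such products can be analysed one factor at a time (§3).

The overall plan follows Passman's $\Delta$-method. Deriving special identities from Regev's codimension bound is standard, as in [BMPZ, BP]. Maximal invariant ideals and shortest relations are familiar from Picard–Vessiot theory. None of the classifications listed above is used. The proof does not bound the index of $A$ or $\dim A'$ in terms of the degree of the identity.

## 2. Preliminaries

From now on vector spaces are $\mathbb Z/2$-graded, with zero odd part in characteristic $2$. "Coalgebra" and "Hopf algebra" mean cocommutative supercoalgebra and cocommutative Hopf superalgebra. Subobjects are graded. "Commutative" and "central" have their super meaning unless stated otherwise. The symbol $\pm$ denotes a Koszul sign; for ordinary Hopf algebras all these signs are $+$.

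### 2.1. Standard facts

We use the following results of Masuoka [M2, §§3–4]. For the ungraded forms of (F1) and (F2), see [T, N, M1].

**(F1)** $H$ is projective and faithfully flat, on both sides, over every Hopf subalgebra.

**(F2)** The map $A\mapsto H/HA^+$ is a bijection from Hopf subalgebras to quotient left $H$-module coalgebras $q:H\to Q$. Its inverse is given by
$$A=\Big\{h:\sum h_1\otimes q(h_2)=h\otimes q(1)\Big\}.$$
Normal Hopf subalgebras $N$ correspond to quotient Hopf algebras $H/\!/N=H/HN^+$, and $HN^+=N^+H$. We call $N$ the *Hopf kernel* of the quotient map.

**(F3)** $H$ is generated by its odd primitive elements and its largest purely even Hopf subalgebra $H_{\rm ev}$.

**(F4)** Let $O$ be the coordinate ring of an affine algebraic supergroup, and let $\bar O$ be its quotient by the ideal generated by the odd elements. There is a counit-preserving isomorphism of right $\bar O$-comodule algebras $O\cong\Lambda(W)\otimes\bar O$, where $W$ is finite-dimensional and $\bar O$ coacts on the second factor.

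The map $h\otimes h'\mapsto\sum q(h_1)\otimes h_2h'$ is an isomorphism of right $H$-modules $H\otimes_AH\cong H/HA^+\otimes H$. By faithful flatness, $A$ has finite index if and only if $\dim H/HA^+<\infty$. Having finite index is clearly transitive.

If $H\to\bar H$ is surjective and $\bar A\subseteq\bar H$ is a Hopf subalgebra, its *preimage* is the Hopf subalgebra corresponding to $H\to\bar H/\bar H\bar A^+$. It maps into $\bar A$, and it has finite index if $\bar A$ does. If $N\subseteq D$ are Hopf subalgebras and $N$ is normal in $H$, then the image of $D$ in $H/\!/N$ is $D/\!/N$, by (F1).

### 2.2. Points

Let $X$ be a coalgebra. Any even bilinear map $V\times V'\to V''$, such as a multiplication or a module action, gives a convolution product
$$(FF')(z)=\sum\pm F(z_1)F'(z_2)\qquad(F:X\to V,\ F':X\to V').$$
Juxtaposition of maps always means convolution, and $\circ$ means composition. The algebra $X^*$ is commutative, and its elements commute with all maps up to sign. We identify $X^*\otimes V$ with the maps $X\to V$ of finite rank.

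A *point* of $H$ over $X$ is an even coalgebra map $X\to H$. The points form a group $H(X)$ under convolution, with $g^{-1}=S\circ g$. Moreover $H^{\otimes n}(X)=H(X)^n$. The projections $H^{\otimes n}\to H$ are the *generic points*, and every $n$-tuple of points is obtained from them by composition.

For points we write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. At the generic points of $H^{\otimes2}$ these words give the maps $\operatorname{ad}$ and $c$. In particular, $H/\!/H'$ is commutative. If a point has image in an ad-stable subspace, so do all its conjugates.

For an $H$-module $V$, let $V_{\rm fin}$ be the sum of its finite-dimensional submodules. Its formation commutes with field extension, as one sees by expanding in a basis of the larger field. The ungraded case of the next lemma is in [KLNY].

**Lemma 2.1.** *$H_{\rm fin}$ is a normal Hopf subalgebra.*

*Proof.* By cocommutativity, the multiplication, comultiplication and antipode are ad-linear. So $H_{\rm fin}$ is a subalgebra stable under $\operatorname{ad}$ and $S$.

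Let $W\subseteq H$ be a finite-dimensional submodule. The image $W_1$ of the contraction $\Delta(W)\otimes H^*\to H$ is finite-dimensional. It is a submodule because contraction is $H$-linear. Thus $\Delta(W)\subseteq W_1\otimes H$, and cocommutativity gives $\Delta(W)\subseteq W_1\otimes W_1$. ∎

### 2.3. From identities to vanishing products

For points $x_i,y_i$ and $\sigma\in S_n$, put
$$w_\sigma=y_{\sigma(1)}x_1\,y_{\sigma(2)}x_2\cdots y_{\sigma(n)}x_n .$$
For $\sigma\ne1$, let $j(\sigma)$ be the least $j$ with $\sigma(j)\ne j$.

**Lemma 2.2.** *If $H$ is PI, there are $n$ and scalars $\alpha_\sigma$ such that all points of $H$ satisfy*
$$w_1=\sum_{\sigma\neq1}\alpha_\sigma w_\sigma. \tag{2.1}$$

*Proof.* By Regev's theorem [R], there is a constant $K$ such that the multilinear monomials of degree $m$ span a space of dimension at most $K^m$ of maps $H^{\otimes m}\to H$.

Evaluate the $w_\sigma$ at the generic points of $H^{\otimes2n}$. On each of the $4^n$ summands determined by the parities of the tensor factors, $w_\sigma$ agrees up to sign with a multilinear monomial. So the $w_\sigma$ span a space of dimension at most $4^nK^{2n}$, which is less than $n!$ for large $n$. Take a linear dependence and renumber the $y_i$. ∎

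For $g\in H(X)$ define the graded subspace
$$E(g)=\{\lambda\circ(g-1):\lambda\in H^*\}=\{\lambda\circ g:\lambda(1)=0\}\subseteq X^* .$$

**Lemma 2.3.** *Suppose $1=\sum_{i=1}^m\alpha_ig_i$, where $g_i\in H(X)$ and the $\alpha_i\in X^*$ are even. Then $E(g_1)\cdots E(g_m)=0$.*

*Proof.* Each point $g$ gives an algebra homomorphism
$$g^\#:X^*\otimes H^*\to X^*,\qquad r\otimes\lambda\mapsto r(\lambda\circ g),$$
and $1^\#=\sum\alpha_ig_i^\#$. Take homogeneous $\lambda_i\in H^*$ with $\lambda_i(1)=0$, and put
$$f=\prod_i\big((\lambda_i\circ g_i)\otimes1-1\otimes\lambda_i\big).$$
The homomorphism $g_i^\#$ kills the $i$th factor. Hence $0=1^\#(f)=\prod_i(\lambda_i\circ g_i)$. ∎

## 3. Null maps and bounded maps

Let $P$ be a Hopf algebra with group of grouplike elements $\Gamma$, and let $R=P^*$. Until Lemma 3.4 we assume:

$(*)$ $k$ is algebraically closed and $|k|>|\Gamma|$.

Over an algebraically closed field, the dual of a finite-dimensional subcoalgebra of $P$ is a product of local algebras with residue field $k$. Consequently, an element of $R$ that vanishes nowhere on $\Gamma$ is invertible. Also, further field extension creates no new grouplike elements, so $(*)$ can always be arranged by extending $k$.

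The *translate* of $F:P\to V$ by $h\in P$ is $F^h(z)=F(hz)$. We have $(FF')^h=\sum\pm F^{h_1}F'^{\,h_2}$. By the antipode axiom and cocommutativity,
$$F^hF'=\sum\pm\big(F\,F'^{\,Sh_1}\big)^{h_2},\qquad F\,F'^{\,h}=\sum\pm\big(F^{Sh_1}F'\big)^{h_2}. \tag{3.1}$$

By Zorn's lemma, choose $\mathfrak m$ maximal among the proper graded translation-invariant ideals of $R$.

Any finitely many elements $\psi_i\in\mathfrak m$ have a common zero in $\Gamma$. Otherwise, as $\Gamma$ is linearly independent, some combination $\sum r_i\psi_i$ with $r_i\in R$ would equal $1$ on $\Gamma$ and so be invertible. We can therefore fix an ultrafilter on $\Gamma$ containing the zero sets of all elements of $\mathfrak m$. "Almost all $\gamma$" refers to this ultrafilter.

**Definition.** A linear map $F:P\to V$ is *null* if, for each $h\in P$, we have $F(h\gamma)=0$ for almost all $\gamma$. It is *bounded* if there is a finite-dimensional $W\subseteq V$ such that, for each $h\in P$, we have $F(h\gamma)\in W$ for almost all $\gamma$.

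**Lemma 3.1.**

(a) *Null maps and bounded maps form graded translation-invariant subspaces. Null maps and maps of finite rank are bounded. A product with a null factor is null, and a product of bounded maps is bounded.*

(b) *$F$ is null if and only if $\lambda\circ F\in\mathfrak m$ for all $\lambda\in V^*$.*

*Proof.* Part (a) follows from the definitions and the finite sum $(FF')(h\gamma)=\sum\pm F(h_1\gamma)F'(h_2\gamma)$.

The null elements of $R$ thus form a proper graded invariant ideal. This ideal contains $\mathfrak m$, by the choice of the ultrafilter, so it equals $\mathfrak m$. This proves "only if" in (b).

For the converse, fix $h$. There are fewer than $|k|$ nonzero vectors of the form $F(h\gamma)$, so some $\lambda\in V^*$ vanishes on none of them. To construct $\lambda$, well-order a basis of $V$ and choose the values of $\lambda$ successively; each vector excludes one value, at the last basis element occurring in it. Since $\lambda\circ F$ is null, $F(h\gamma)=0$ for almost all $\gamma$. ∎

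**Lemma 3.2.** *Let $V$ be a $P$-module and $x=\mathrm{id}_P$. If $v\in R\otimes V$ and the product $xv:P\to V$ is bounded, then $v\in R\otimes V_{\rm fin}+\mathfrak m\otimes V$.*

*Proof.* Let $N=\{v\in R\otimes V: xv\text{ is bounded}\}$. This is a graded $R$-submodule containing $N_0=R\otimes V_{\rm fin}+\mathfrak m\otimes V$. For $a\in P$, the map $x^av$ is $xv$ followed by the action of $a$. So (3.1) shows that $N$ is translation-invariant.

Choose a graded complement $V_1$ to $V_{\rm fin}$ and a homogeneous basis of $V_1$. Regard $N/N_0$ as a submodule of $(R/\mathfrak m)\otimes V_1$, and suppose it is nonzero. Take a nonzero homogeneous element involving as few basis vectors $v_1,\dots,v_r$ as possible.

The coefficients of $v_1$ in the elements of $N/N_0$ supported on $v_1,\dots,v_r$ form a nonzero graded invariant ideal of $R/\mathfrak m$. By maximality this ideal contains $1$. Hence $N$ contains a homogeneous element
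$$v=1\otimes v_1+\sum_{i\geq 2}\psi_i\otimes v_i .$$
For homogeneous $h$, the element $v^h-\varepsilon(h)v\in N$ does not involve $v_1$. By minimality of $r$, it is null. Therefore, for each homogeneous $h$ and almost all $\gamma$,
$$(xv)(h\gamma)=\sum\pm h_1\gamma\cdot v(h_2\gamma)=\pm\, h\cdot u_\gamma,\qquad\text{where } u_\gamma=\gamma\cdot v(\gamma).$$

Let $W$ be a finite-dimensional space bounding $xv$. The subspace $\{u\in W:Pu\subseteq W\}$ lies in $V_{\rm fin}$. Since $\dim W<\infty$, it is cut out of $W$ by finitely many conditions $hu\in W$. So it contains $u_\gamma$ for almost all $\gamma$. For such $\gamma$ we get $v(\gamma)=\gamma^{-1}u_\gamma\in V_{\rm fin}$. But $v(\gamma)$ lies in $V_1$ and has coefficient $1$ at $v_1$, a contradiction. ∎

Let $Q$ be another Hopf algebra. Call a point $g\in Q(P)$ *tame* if each translate $g^h$ is a finite sum of products $agb$, where $a,b:P\to Q$ have finite rank.

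**Lemma 3.3.** *If $g_1,\dots,g_m\in Q(P)$ are tame and $E(g_1)\cdots E(g_m)=0$, then some $g_i$ is bounded.*

*Proof.* Let $i$ be least such that $E(g_1)\cdots E(g_i)\subseteq\mathfrak m$, and put $g=g_i$. There is a homogeneous $\psi\notin\mathfrak m$ with $\psi E(g)\subseteq\mathfrak m$. By Lemma 3.1, $\psi(g-1)$ is null, so $\psi g$ is bounded.

Thus $I=\{\varphi\in R:\varphi g\text{ is bounded}\}$ is a graded ideal strictly containing $\mathfrak m$. If $\varphi\in I$ is homogeneous, tameness shows that $\varphi g^h$ is bounded for every $h$. By (3.1), so is $\varphi^hg$. Hence $I$ is invariant, and so $1\in I$. ∎

**Lemma 3.4.** *Over any field, let $\pi:H\to Q$ be a surjective Hopf algebra map, and let $y_1,\dots,y_n$ be the generic points of $H^{\otimes n}$. Suppose that some product of subspaces of the form $E(\pi\circ(y_iy_j^{-1}))$, with $i\neq j$, is zero. Then $\dim Q<\infty$.*

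*Proof.* Extend $k$ so that $(*)$ holds for $P=H^{\otimes n}$. The point $d=\pi\circ(y_iy_j^{-1})$ is tame: its translate by a homogeneous tensor $a_1\otimes\dots\otimes a_n$ is a scalar multiple of $\pi(a_i)\,d\,\pi(Sa_j)$. Here an element $b\in Q$ stands for the constant map $z\mapsto\varepsilon(z)b$.

By Lemma 3.3, one such $d$ is bounded, say by $W$. Given $a\in H$, let $h\in P$ have $a$ in position $i$ and $1$ elsewhere. Then
$$d(h\gamma)=\pi(a)\,\pi(\gamma_i\gamma_j^{-1})\in W$$
for almost all $\gamma=\gamma_1\otimes\dots\otimes\gamma_n$. One $\gamma$ works for any finite set of elements $a$, and $\pi(\gamma_i\gamma_j^{-1})$ is invertible. So $\dim Q\le\dim W$. ∎

## 4. Proof of Theorem 1.2

The assertions of this section are unaffected by field extension. We therefore assume $(*)$ for $H$, and hence for its tensor powers.

**Proposition 4.1.** *If $H$ is PI, then $H_{\rm fin}$ has finite index.*

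*Proof.* Let $\pi:H\to H/\!/H_{\rm fin}$ be the projection, and write $\bar g=\pi\circ g$. Take $n$ as in Lemma 2.2. For points $x_i,y_i\in H(Y)$ and $\sigma\ne1$, put
$$g_\sigma=w_1^{-1}w_\sigma,\qquad d_\sigma=\bar y_{\sigma(j)}\,\bar y_j^{-1},\quad\text{where }j=j(\sigma).$$
After cancellation, $g_\sigma$ does not involve any $x_i$ with $i<j(\sigma)$.

We prove by induction on $t$ that, for all $Y$ and all choices of points,
$$\Pi_t:=\prod_{j(\sigma)\le t}E(d_\sigma)\prod_{j(\sigma)>t}E(g_\sigma)=0 .$$
The case $t=0$ follows from Lemmas 2.2 and 2.3. The case $t=n$ proves the proposition, by Lemma 3.4.

Assume the assertion for $t-1$. It suffices to prove it for $t$ when $Y$ is finite-dimensional. Put $T=Y^*$, and use §3 with $P=H$. Pull all the points back to $Y\otimes H$, and then replace $x_t$ by the projection $x:Y\otimes H\to H$. For this new tuple, $\Pi_{t-1}=0$ in $(Y\otimes H)^*=T\otimes R$.

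For maps on $Y\otimes H$, write $F\equiv F'$ if $(F-F')(y\otimes-)$ is null for every $y\in Y$. This relation is compatible with products. By Lemma 3.1, it holds exactly when $\lambda\circ(F-F')\in T\otimes\mathfrak m$ for all functionals $\lambda$.

*Claim. If $j(\sigma)=t$ and $\psi\in T\otimes R$ is homogeneous with $\psi E(g_\sigma)\subseteq T\otimes\mathfrak m$, then $\psi E(d_\sigma)\subseteq T\otimes\mathfrak m$.*

We can write $g_\sigma=u^{-1}x^{-1}a\,x\,u'$, where $a=y_t^{-1}y_{\sigma(t)}$, $u$ and $u'$ are pulled back from $Y$. Put $b=uu'^{-1}$. The hypothesis $\psi g_\sigma\equiv\psi1$ gives
$$x(\psi b)x^{-1}\equiv\psi a. \tag{4.1}$$
The maps $\psi a$ and $\psi b$ have finite rank. For homogeneous $y\in Y$, put $v=(\psi b)(y\otimes-)\in R\otimes H$. By (4.1), the product $xv$, formed using the adjoint action, is bounded. Lemma 3.2 gives $v\in R\otimes H_{\rm fin}+\mathfrak m\otimes H$.

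Since $\pi$ agrees with $\varepsilon$ on $H_{\rm fin}$, we obtain $\psi\bar b\equiv\psi1$. Then (4.1) gives $\psi\bar a\equiv\psi1$. Conjugating by $\bar y_t$ yields $\psi d_\sigma\equiv\psi1$, which proves the claim.

Apply the claim, one factor at a time, to the factors $E(g_\sigma)$ of $\Pi_{t-1}$ with $j(\sigma)=t$. We find that $\Pi_t\subseteq T\otimes\mathfrak m$ for the new tuple. But no factor of $\Pi_t$ involves $x_t$. So this product is just the original $\Pi_t$, viewed inside $T\otimes1$. As $(T\otimes1)\cap(T\otimes\mathfrak m)=0$, it vanishes. ∎

**Proposition 4.2.** *If $H$ is PI and $H=H_{\rm fin}$, then $c$ has finite rank.*

*Proof.* Let $y_1,\dots,y_n$ be the generic points of $P=H^{\otimes n}$. We first show that every group word $w(y)$ is tame. In any group,
$$w(h_1y_1,\dots,h_ny_n)=e\cdot w(y_1,\dots,y_n),$$
where $e$ is a product of conjugates of the $h_i^{\pm1}$. Apply this in $H(Y\otimes P)$, where $Y\subseteq P$ is a finite-dimensional subcoalgebra and the $h_i$ are the components of its inclusion. The images of the $h_i^{\pm1}$ lie in a finite-dimensional ad-stable subspace, so $e$ has finite rank. For $h\in Y$ we get $w^h=e(h\otimes-)\,w$, as required.

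Put all $x_i=1$ in (2.1). By Lemmas 2.3 and 3.3, there is $\sigma\ne1$ such that
$$g=y_{\sigma(1)}\cdots y_{\sigma(n)}(y_1\cdots y_n)^{-1}$$
is bounded, say by $W$. Since $H=H_{\rm fin}$, we may take $W$ stable under $\operatorname{ad}$ and $S$.

Let $i=j(\sigma)$ and $l=\sigma(i)>i$. Let $a,b\in H(Y)$, where $Y$ is any finite-dimensional coalgebra. Given grouplike elements $\gamma_1,\dots,\gamma_n$, let $f(a,b)$ be the value of the word $g$ at
$$y_i=a\gamma_i,\qquad y_l=b\gamma_l,\qquad y_r=\gamma_r\quad(r\ne i,l).$$
By boundedness, we can choose the $\gamma_r$ so that the four points $f(a,b)$, $f(a,1)$, $f(1,b)$, $f(1,1)$ all have image in $W$.

Put $F(a,b)=\rho^{-1}f(a,b)\rho$, where $\rho=\gamma_1\cdots\gamma_{i-1}$. Moving the $\gamma_r$ to the right in both products defining $g$ gives
$$F(a,b)=b\;{}^ta\;m\;({}^sb)^{-1}a^{-1},$$
where $s,t,m$ depend only on the $\gamma_r$. In particular,
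$$m=F(1,1),\qquad {}^ta=F(a,1)\,a\,m^{-1},\qquad({}^sb)^{-1}=m^{-1}b^{-1}F(1,b).$$
Substituting these expressions, we obtain
$$F(a,b)={}^bF(a,1)\cdot{}^{ba}\big(F(1,1)^{-1}\big)\cdot{}^{bab^{-1}}F(1,b)\cdot[b,a].$$
Hence $[b,a]$ is a product of four points with image in $W$. Since $Y$, $a$ and $b$ are arbitrary, the image of $c$ lies in the finite-dimensional space $W^4$. ∎

Theorem 1.2 follows from Proposition 4.1 and from Proposition 4.2 applied to $H_{\rm fin}$.

## 5. Central commutators

The *Hopf centre* of $H$ is its largest central Hopf subalgebra.

**Proposition 5.1.** *Let $k$ be algebraically closed. Suppose that $H$ is PI, that $c$ has finite rank, and that $H'$ is central and has no nonzero nilpotent elements. Then the Hopf centre of $H$ has finite index.*

*Proof.* The algebra $H'$ is purely even, commutative, reduced and finitely generated. Fix an algebra map $\chi:H'\to k$, and put $\beta=\chi\circ c$.

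On points, $\beta(a,b)=\chi\circ[a,b]$ is multiplicative in each variable, because commutators are central. Thus $\beta$ is a Hopf pairing, and its left radical $J=\{h:\beta(h\otimes H)=0\}$ is a Hopf ideal. The quotient $Q=H/J$ is commutative, since $\beta(ab,x)=\beta(ba,x)$. Let $\pi:H\to Q$ be the projection. We claim that $\dim Q<\infty$.

Evaluate (2.1) at generic points, and put $p_i^\sigma=y_{\sigma(1)}\cdots y_{\sigma(i)}$. Moving the $x_i$ to the left gives
$$w_\sigma=\Big(\prod_i[p^\sigma_i,x_i]\Big)\,x_1\cdots x_n\,p_n^\sigma .$$
The point $(p_n^1)^{-1}p_n^\sigma$ takes values in $H'$. Multiply (2.1) by $w_1^{-1}$ and apply $\chi$. This gives
$$1=\sum_{\sigma\neq1}\alpha_\sigma u_\sigma\prod_i\beta(q_i^\sigma,x_i), \tag{5.1}$$
where
$$u_\sigma=\chi\circ\big((p_n^1)^{-1}p_n^\sigma\big),\qquad q_i^\sigma=\pi\circ\big(p_i^\sigma(p_i^1)^{-1}\big).$$
The $u_\sigma$ and $q_i^\sigma$ depend only on the $y$'s. So $q^\sigma=(q_1^\sigma,\dots,q_n^\sigma)$ is a point of $Q^{\otimes n}$ over $H^{\otimes n}$.

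Equation (5.1) says that the image of $1-\sum\alpha_\sigma u_\sigma q^\sigma$ pairs to zero with $H^{\otimes n}$ under $\beta^{\otimes n}$. This pairing has zero left radical in $Q^{\otimes n}$, so $1=\sum\alpha_\sigma u_\sigma q^\sigma$. Lemma 2.3 gives $\prod_\sigma E(q^\sigma)=0$.

For $j=j(\sigma)$, commutativity of $Q$ gives $q_j^\sigma=\pi\circ(y_{\sigma(j)}y_j^{-1})$, and $E(q_j^\sigma)\subseteq E(q^\sigma)$. The claim now follows from Lemma 3.4.

By the Nullstellensatz, finitely many characters $\chi_1,\dots,\chi_m$ of $H'$ separate the elements of the finite-dimensional space $C=\operatorname{im}c$. Let $Q_1,\dots,Q_m$ be the corresponding quotients. The Hopf kernel $Z$ of $H\to Q_1\otimes\dots\otimes Q_m$ has finite index. For $z\in Z$ and $h\in H$, the element $c(z\otimes h)-\varepsilon(z)\varepsilon(h)1$ of $C$ is killed by every $\chi_i$, so it is zero. Hence $Z$ is central. ∎

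## 6. Proof of Theorem 1.1

**Sufficiency.** The ideal $A(A')^+=(A')^+A$ is nilpotent. The quotient $A/\!/A'$ is supercommutative, so it satisfies the identity $(xy-yx)z=z(xy-yx)$. Hence $A$ is PI.

By (F1), $H$ is a direct summand of some free right module $A^r$. Left multiplication therefore embeds $H$ in $M_r(A)$, not necessarily unitally. This algebra is PI by Regev's tensor product theorem [R].

**Necessity.** We construct $A$ over the algebraic closure of $k$. The construction involves no choices, so $A$ is stable under the semilinear action of the Galois group. Since $k$ is perfect, $A$ then descends to $k$, together with its required properties.

Assume therefore that $k$ is algebraically closed. By Theorem 1.2, we may replace $H$ by $H_{\rm fin}$ and assume that $C=\operatorname{im}c$ is finite-dimensional. It is a submodule for the adjoint action.

*Step 1. Some Hopf subalgebra of finite index acts on $C$ through a smooth connected algebraic group.*

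For a Hopf subalgebra $K$, let $O_K\subseteq K^*$ be the subalgebra generated by the matrix coefficients of the $K$-modules $C$ and $C^*$. It is the coordinate ring of a closed subgroup of the supergroup $GL(C)$. Let $\mathbb G$ be the reduced identity component of the ordinary group scheme $\mathbb G_{\rm ev}=\operatorname{Spec}\bar O_K$. Let $\mathfrak p\subseteq O_K$ be the ideal of $\mathbb G$.

Let $F\subseteq O_K$ be the algebra of invariants for right translation by $\mathbb G$. By (F4),
$$F\cong\Lambda(W)\otimes O(\mathbb G_{\rm ev}/\mathbb G).$$
The scheme $\mathbb G_{\rm ev}/\mathbb G$ is finite, and $\mathbb G$ is the fibre over its base point. Hence $\dim F<\infty$ and $F^+O_K=\mathfrak p$.

The algebra $F$ is stable under the translations $f\mapsto f^h$. So $F^*$ is a finite-dimensional quotient left $K$-module coalgebra of $K$. By (F2) it corresponds to a Hopf subalgebra $K_1\subseteq K$ of finite index. As $F^+$ vanishes on $K_1$, the algebra $O_{K_1}$ is a quotient of $O_K/\mathfrak p$.

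Start with $K=H$, and replace $K$ by $K_1$ as long as $\mathfrak p\ne0$. Since $O_H$ is noetherian, the process stops. We obtain $K$ of finite index with $O_K=O(\mathbb G)$, where $\mathbb G$ is smooth and connected.

Because $O(\mathbb G)\subseteq K^*$, a rational $\mathbb G$-module is a $K$-module with the same submodules, and homomorphisms of such modules are the same for $K$ and for $\mathbb G$. On a finite-dimensional rational module, each $a\in\mathbb G(k)$ acts as some even element of $K$.

*Step 2. The Hopf algebra $D=K'$ is commutative.*

The algebra $D$ is generated by a $K$-submodule of $C$. So it is finitely generated, and $\mathbb G$ acts on it rationally by Hopf automorphisms.

The commutator morphism $\mathbb G\times\mathbb G\to\mathbb G$ has comorphism $f\mapsto f\circ c$. The image of this comorphism is a finite-dimensional subalgebra of the domain $O(\mathbb G\times\mathbb G)$, so it is $k$. Hence $K'$ acts trivially on every rational $\mathbb G$-module. In particular, the adjoint action of $D$ on itself is trivial, so $D$ is commutative.

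*Step 3. Removing the nilradical of $D$.*

The nilradical $\mathfrak n$ of $D$ is a nilpotent Hopf ideal. By (F2), $\mathfrak n=DB^+$ for a Hopf subalgebra $B\subseteq D$. By faithful flatness $B$ is noetherian. Since $B^+$ is nilpotent, $\dim B<\infty$.

The subalgebra $B$ is stable under $\mathbb G(k)$. As $\mathbb G$ is reduced, $B$ is a $\mathbb G$-submodule, so it is normal in $K$. Put $\bar K=K/\!/B$. Its commutator Hopf subalgebra is the reduced algebra $\bar D=D/\mathfrak n$.

*Step 4. $\bar K$ has a commutative Hopf subalgebra of finite index.*

Let $Z\subseteq\bar D$ be the span of the idempotents, that is, the coordinate ring of the component group of $\operatorname{Spec}\bar D$. It is a finite-dimensional Hopf subalgebra. Since $\bar D$ is reduced, $Z$ contains every finite-dimensional subalgebra of $\bar D$. The connected group $\mathbb G$ fixes each idempotent, so $Z$ is central in $\bar K$.

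For $a\in\mathbb G(k)$, consider the algebra endomorphism of $\bar D$ given by
$$\varphi_a(d)=\sum a(d_1)S(d_2).$$
Given $d$, choose an even $h\in\bar K$ that acts as $a$ on all the $d_1$. Then $\varphi_a(d)=c(h\otimes d)$. So the image of $\varphi_a$ is a finite-dimensional subalgebra, and it lies in $Z$. It follows that $a$ acts trivially on $\bar D/\!/Z$.

Thus $(\bar K/\!/Z)'=\bar D/\!/Z$ is central. It is also reduced, being a direct factor of the algebra $\bar D$. By Proposition 5.1, the Hopf centre of $\bar K/\!/Z$ has finite index.

Let $M\subseteq\bar K$ be the preimage of this Hopf centre. Then $M$ has finite index and $M'\subseteq Z$, so $M'$ is central and reduced. By Proposition 5.1 again, the Hopf centre $\bar A$ of $M$ has finite index in $M$, and hence in $\bar K$.

Finally, let $A\subseteq K$ be the preimage of $\bar A$. It has finite index in $H$, and $A'\subseteq B$. So $A'$ is finite-dimensional with nilpotent augmentation ideal. ∎

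## 7. Corollaries and examples

We begin with two observations. In both, $A\subseteq H$ has finite index and $q:H\to H/HA^+$ is the projection.

**(i)** Let $U$ be a hyperalgebra with $U^*$ reduced. Then every coalgebra map $f$ of finite rank defined on $U$ is constant, meaning $f(u)=\varepsilon(u)f(1)$. Indeed, the dual of its image is a finite-dimensional subalgebra of the reduced local algebra $U^*$, so it is $k$. Applying this to $q$ shows that $A$ contains every such Hopf subalgebra $U$ of $H$.

**(ii)** If $G$ is a group of grouplike elements of $H$, then $G\cap A$ has finite index in $G$. Indeed, $q(G)$ is finite, and $q(\gamma)=q(\delta)$ implies $\gamma^{-1}\delta\in A$. If $A$ is as in Theorem 1.1, then $(G\cap A)'$ is a finite $p$-group (trivial in characteristic $0$), because its group algebra lies in $A'$.

*Proof of Corollary 1.3.* For sufficiency, apply Theorem 1.1 with $A=U\otimes kG_1$.

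For necessity, note first that $U^*$ and $(U\otimes U)^*$ are both reduced. In characteristic $0$ they are power series algebras. In characteristic $p$, reducedness of the dual is equivalent to surjectivity of the Verschiebung, which passes to tensor products.

Take $A$ from Theorem 1.1. By (i), $U\subseteq A$. Hence $c$ has finite rank on $U\otimes U$, and on $\gamma\otimes U$ for each $\gamma\in G\cap A$. By (i), these restrictions of $c$ are constant. So $U$ is commutative and $G\cap A$ acts trivially on it. By (ii), the normal core of $G\cap A$ serves as $G_1$. ∎

*Proof of Corollary 1.4.* Given $A$ from Theorem 1.1, put
$$M=L\cap A,\qquad N=L\cap A',\qquad G_1=G\cap A.$$
By (F2), $L/M$ embeds in $H/HA^+$. For $v,w\in M$ and $\gamma\in G_1$, both $c(v\otimes w)=[v,w]$ and $c(\gamma\otimes v)=\gamma\cdot v-v$ lie in $N$. The remaining conditions follow from (ii) and from $N\subseteq(A')^+$.

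Conversely, $A=u(M)\#kG_1$ has finite index by the PBW theorem, and $A'\subseteq u(N)\#kG_1'$. The latter algebra is finite-dimensional. Its augmentation ideal is nilpotent, because $u(N)^+$ is nilpotent [U, Lemma 2.5] and $G_1'$ is a finite $p$-group. ∎

*Proof of Corollary 1.5.* Noetherianity descends from the algebraic closure, so we may assume that $A$ exists as in Theorem 1.1.

We first show that $A$ is finitely generated. As $H_A$ is finitely generated, projective and faithfully flat, there is a right $A$-linear retraction $\rho:H\to A$. Write $H=\sum_ie_iA$ with $e_1=1$. For algebra generators $h_j$ of $H$, write $h_je_i=\sum_le_la_{lij}$ with $a_{lij}\in A$.

Let $A_0$ be the subalgebra generated by the $a_{lij}$ and the $\rho(e_i)$. Then $\sum e_iA_0$ is a left ideal containing $1$, so it is $H$. Hence $A=\rho(H)=A_0$.

Put $I=(A')^+A$. The algebra $A/I$ is finitely generated and supercommutative, hence noetherian. The ideal $I$ is nilpotent, and each power $I^m=((A')^+)^mA$ is a finitely generated right ideal. So $A$ is right noetherian, and therefore so is $H$. The antipode gives the left-hand statement. ∎

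**Example 7.1.** Let $p$ be odd, and let $T\subseteq SL_2$ be the torus fixing two distinct points $s,t\in k\subset\mathbb P^1(k)$. Let $H$ be the algebra of distributions of the scheme-theoretic preimage of $T$ under the Frobenius morphism $SL_2\to SL_2$. The primitive elements of $H$ form $\mathfrak{sl}_2(k)$.

Let $T_1$ be the torus over $\bar k$ fixing $s^{1/p}$ and $t^{1/p}$. Then $H\otimes\bar k=u(\mathfrak{sl}_2)\operatorname{Dist}(T_1)$ is a finite module over the commutative Hopf subalgebra $\operatorname{Dist}(T_1)$. So $H$ is PI.

Let $A\subseteq H$ have finite index, and put $\mathfrak a=A\cap\mathfrak{sl}_2(k)$. By (i), $\mathfrak a\otimes\bar k\supseteq\operatorname{Lie}T_1$.

* Suppose that $k$ is algebraically closed and $A$ is normal. Then $\mathfrak a$ is a nonzero ideal, so $\mathfrak a=\mathfrak{sl}_2$.
* Suppose that $k=\mathbb F_p(s,t)$ with $s,t$ indeterminates. The line $\operatorname{Lie}T_1$ is spanned by the vector field $(z-s^{1/p})(z-t^{1/p})\partial_z$. Its three coefficients are linearly independent over $k$, so again $\mathfrak a=\mathfrak{sl}_2$.

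In both cases $A'\supseteq\mathfrak{sl}_2$, so $(A')^+$ is not nilpotent. Thus in Theorem 1.1 one can neither require $A$ to be normal nor omit perfectness.

## 8. Non-matrix identities

We prove Theorem 1.6. The quadratic relation and the matrix embedding below adapt arguments from [U].

Call an algebra *uniformly nil* if it is nil of bounded index. This property is closed under extensions. By Levitzki's theorem [Le], an $m$-generated algebra that is nil of index $e$ is nilpotent, of index bounded in terms of $m$ and $e$. Consequently, $M_r(I)$ is uniformly nil whenever $I$ is.

**Necessity.** Let $J$ be the ideal of $H$ generated by all $ab-ba$. Samoilov [S] proved that the Jacobson radical of a relatively free algebra of countable rank over an infinite field of positive characteristic is uniformly nil. In a non-matrix variety, primitive algebras are commutative by Kaplansky's theorem, so this radical contains the commutator ideal. Therefore $J$ satisfies $u^s=0$ for some power $s$ of $p$.

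The elements $ah-ha$, with $a\in H_{\rm ev}$ and $h\in H$, generate a Hopf ideal $I_1\subseteq J$. Let $V$ be the space of odd primitive elements of $H$. If $V=0$, put $M=0$. Otherwise $p$ is odd, and we define $M\subseteq V$ as follows.

Let $P_0$ be the space of even central primitive elements of $H/I_1$. For $y,z\in V$, the image $b(y,z)$ of $yz+zy$ lies in $P_0$, and in $H/I_1$ we have
$$(yz-zy)^2=b(y,z)^2-b(y,y)b(z,z).$$
Put $B(y,z)=b(y,z)^s\in P_0$. Taking $s$th powers gives
$$B(y,z)^2=B(y,y)B(z,z). \tag{8.1}$$
The multiplication map $\operatorname{Sym}^2P_0\to H/I_1$ is injective, because the reduced coproduct of $uv$ is $u\otimes v+v\otimes u$. So (8.1) holds in the polynomial ring $\operatorname{Sym}P_0$.

If $B(y,y)=0$ for all $y$, put $M=V$. Otherwise fix $z$ with $B(z,z)\ne0$. By (8.1), every $B(y,z)$ is a scalar multiple of $B(z,z)$. As $k$ is perfect, the subspace $M=\{y:B(y,z)=0\}$ has codimension one. Again by (8.1), $B(y,y)=0$ for $y\in M$.

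In all cases $\dim V/M\leq1$, and $y^{2s}\in I_1$ for every $y\in M$. Consider the Hopf ideal $I=I_1+HMH$. Its image in the commutative algebra $H/J$ is generated by elements whose $ps$th powers vanish. So $I$ is uniformly nil.

By (F3), $H/I$ is generated by central even elements and at most one further element. It is therefore commutative as an ungraded algebra. Take $N$ to be the Hopf kernel of $H\to H/I$.

**Sufficiency.** It is enough to show that $HN^+$ is uniformly nil, since $H$ then satisfies a non-matrix identity $(xy-yx)^e=0$.

Put $K=H_{\rm fin}$ and $N_1=N\cap K$. By Theorem 1.2, the space $c(K\otimes N_1)+c(N_1\otimes K)$ is finite-dimensional. It generates a Hopf subalgebra $N_2\subseteq N_1$ that is normal in $H$. By Levitzki's theorem $N_2^+$ is nilpotent, and hence so is $HN_2^+$.

In $\bar H=H/\!/N_2$, the image $\bar N_1$ is central in the image $\bar K$. Choose $A\subseteq\bar K$ as in Theorem 1.1. Replacing $A$ by $A\bar N_1$ does not change $A'$, so we may assume $\bar N_1\subseteq A$.

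The ideal $I=A\bar N_1^+$ of $A$ is uniformly nil. Indeed, modulo the nilpotent ideal $A(A')^+$, it is an ideal of a supercommutative algebra of characteristic $p$ generated by homogeneous elements of bounded nilpotency index.

Since $\bar H$ is a finitely generated projective right $A$-module, left multiplication embeds the two-sided ideal $\bar H\bar N_1^+=\bar HI$ in some $M_r(I)$. It follows that $HN_1^+$ is uniformly nil.

Finally, $N_1$ is the Hopf kernel of $N\to H/\!/K$, so $N/\!/N_1$ is finite-dimensional by Theorem 1.2. It is a normal Hopf subalgebra of $H/\!/N_1$ whose augmentation ideal is nil, hence nilpotent. Thus $HN^+/HN_1^+$ is nilpotent, and $HN^+$ is uniformly nil. ∎
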